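\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{\bf The Range of Asymmetric Dependence in High-Dimensional Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model for multivariate extremes is expected to work in high dimensions and to let variables depend on each other asymmetrically. We determine how far these demands are compatible. The asymmetry of a pair is measured by the uniform distance between its Pickands dependence function and the reflection of that function. We prove that the largest asymmetry that all pairs of a $d$-variate extreme-value distribution can have simultaneously is asymptotic to $\gamma/\log d$, where $\gamma\in(0,\infty)$ is a universal constant. We also show that one semidefinite constraint describes all attainable matrices of asymmetry coefficients, up to a factor that does not depend on $d$. Both bounds are attained, up to constants, by an additive factor model that extends the H\"usler--Reiss model. It has one asymmetry parameter per pair, explicit bivariate margins and no mass on the boundaries of its support. By contrast, the skew-H\"usler--Reiss model and the submodels of Krupskii and B\'eranger always contain a pair with asymmetry at most $\{\log d/(d-1)\}^{1/2}$.
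\end{abstract}

\section{Introduction}

Assessing the risk of a regional flood, a heatwave or a financial crisis requires a joint model for the extremes of many variables. Two such variables seldom play interchangeable roles. An exceptional river flow upstream may almost guarantee a high flow downstream, while the converse is much less certain. This permutation asymmetry is now measured directly \citep{DL26} and used for causal inference \citep{LC26}, but it is absent from every bivariate margin of the model of \citet{HR89}.

Skew extensions of that model were developed by \citet{Pad11} and \citet{BPXS19}. Building on \citet{KHG18}, \citet{KB25} obtained further ones from additive factor models; see also \citet{Kru26}. Their aim is to combine flexible asymmetry with parsimony and high dimension. They question whether earlier factor models can produce substantial asymmetry, and they call for further models without boundary mass. To judge any such proposal, one must know how much asymmetry is available to a $d$-variate extreme-value distribution in the first place.

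For one pair this is known. \citet{KM06} and \citet{Nel07} found the maximal asymmetry of a bivariate copula, and \citet{DM10} found that of a bivariate extreme-value copula. \citet{HS14} treated the non-exchangeability of a $d$-variate copula as a whole. None of these results addresses the compatibility of many asymmetric pairs. Compatibility has been studied in depth for tail dependence coefficients \citep{ST03,EHW16,JNS23}, but these coefficients are symmetric by definition.

Some obstruction must exist. By Ramsey's theorem and the theorem of \citet{RN57}, a sufficiently large collection of uniform variables contains an almost exchangeable pair; see \citet{CT24} for this circle of ideas. If all asymmetries occur at a common argument and have a common sign along an ordering of the variables, the logarithmic norm of triangular truncation \citep{KP70} bounds the smallest one by $O(1/\log d)$. Reducing the general case to this one by Ramsey's theorem retains only about $\log d$ variables, and gives at best the order $1/\log\log d$. A related question without sign information, for functions on cyclic groups, was studied by \citet{GK09}.

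In this paper we find the true rate. Theorem~\ref{thm:rate} shows that the largest simultaneous asymmetry is asymptotic to $\gamma/\log d$, with no assumption on the distribution or on the sign, location or shape of the asymmetries. Its proof rests on a dimension-free moment inequality for measures whose Fourier transform is nonnegative near the origin. Theorem~\ref{thm:range} identifies all attainable asymmetry matrices up to a dimension-free factor, and realises them with an explicit factor model. For one natural coefficient, the model reproduces exactly one fifth of the asymmetry matrix of any extreme-value distribution, in any dimension.

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:main} states the results and introduces the model, whose likelihoods are given in Section~\ref{sec:inf}. Section~\ref{sec:conc} lists what remains open. The longer proofs are collected in Appendix~\ref{sec:appx}.

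\section{Background}
\label{sec:background}

Throughout, $d\ge2$, $\II=\{1,\dots,d\}$ and $\ii$ is the imaginary unit. The letter $K$ denotes a universal constant whose value may change from line to line.

\subsection{Extremal dependence and its asymmetry}

A $d$-variate extreme-value (EV) copula has the form $\exp\{-\ell(-\log u_1,\dots,-\log u_d)\}$. The possible stable tail dependence functions $\ell$ are exactly the functions
\[
\ell(x)=\E\max_{j\in\II}x_jW_j,\qquad x\in[0,\infty)^d,
\]
where the spectral vector $W$ satisfies $W_j\ge0$ and $\E W_j=1$ \citep{Seg12}. The pair $(j,k)$ has tail dependence coefficient $\chi_{jk}=\E\min(W_j,W_k)$ and Pickands dependence function
\[
A_{jk}(w)=\E\max\{wW_j,(1-w)W_k\}=1-\E\min\{wW_j,(1-w)W_k\},\qquad w\in[0,1].
\]
Define
\[
\Delta_{jk}(w)=A_{jk}(w)-A_{jk}(1-w),\qquad a_{jk}=\max_{0\le w\le1}|\Delta_{jk}(w)| .
\]
We call $a_{jk}\in[0,1/2]$ the asymmetry of the pair, and the skew-symmetric matrix $\Delta(w)$ the asymmetry matrix at $w$. The copula of the pair satisfies $C_{jk}(e^{-xw},e^{-x(1-w)})=e^{-xA_{jk}(w)}$ with $1/2\le A_{jk}\le1$. The mean value theorem therefore gives
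\[
a_{jk}/e\le\max_{u,v}|C_{jk}(u,v)-C_{jk}(v,u)|\le2a_{jk}/e ,
\]
so $a_{jk}$ is equivalent to the usual measure of non-exchangeability. The largest simultaneous asymmetry is
\[
\mu_d=\sup\,\min_{j\ne k}a_{jk},
\]
where the supremum runs over all $d$-variate EV distributions.

\subsection{The H\"usler--Reiss distribution}

This distribution has spectral vector $W_j=e^{Z_j}$, where $Z$ is Gaussian and $\E e^{Z_j}=1$. We write $\ell_{\mathrm{HR}}$ for its stable tail dependence function. Its $(j,k)$ margin is $\ell_{\lambda_{jk}}$, where $\lambda_{jk}^2=\mathrm{Var}(Z_j-Z_k)$,
\[
\ell_\lambda(x,y)=x\,\Phi\Big(\frac\lambda2+\frac1\lambda\log\frac xy\Big)+y\,\Phi\Big(\frac\lambda2+\frac1\lambda\log\frac yx\Big),
\]
and $\ell_0(x,y)=\max(x,y)$. These functions are symmetric, so all $a_{jk}$ vanish.

\subsection{Complex correlation matrices}

A complex correlation matrix is a Hermitian positive semidefinite matrix with unit diagonal. Let
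\[
\BB_d=\{\im H:\ H\text{ is a }d\times d\text{ complex correlation matrix}\}.
\]
This set is compact, convex and symmetric about zero, and membership in it is a semidefinite feasibility problem. It consists of the skew-symmetric matrices in the unit ball of the factorisation norm \citep{LMSS07}. We use Schur's theorem repeatedly: entrywise products of positive semidefinite matrices are positive semidefinite. Hence a power series with nonnegative coefficients, applied entrywise, preserves this property.

\section{The range of asymmetry of extreme-value distributions}
\label{sec:main}

\subsection{Bounds that hold for every model}

The tail dependence matrix $\chi=(\chi_{jk})$ is positive semidefinite \citep{ST03}. Our starting point is that the asymmetry matrix can be attached to it as an imaginary part.

\begin{prop}
\label{prop:herm}
For every $d$-variate EV distribution and $w\in(0,1/2)$, the matrix
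\[
\chi+\frac{\ii\,\Delta(w)}{2\sqrt{w(1-w)}}
\]
is a complex correlation matrix. Moreover, $\Delta(w)\in c_+(w)\BB_d$, where
\[
c_+(w)=\frac4\pi(1-2w)\artanh\sqrt{\frac{w}{1-w}} .
\]
\end{prop}

\noindent\textbf{Proof:} See Appendix~\ref{appx:herm}. \hfill$\Box$

\medskip
We can now state the main result.

\begin{thm}
\label{thm:rate}
(i) For every $d$-variate EV distribution and every $\eps>0$,
\[
\#\{(j,k)\in\II^2:\ a_{jk}\le\eps\}\ \ge\ d^2e^{-K/\eps}.
\]
(ii) There is a constant $\gamma\in(0,\infty)$ such that
\[
\mu_d\le\frac{\gamma}{\log d}\quad\text{for all }d\ge2,\qquad\text{and}\qquad\lim_{d\to\infty}\mu_d\log d=\gamma .
\]
\end{thm}

\noindent\textbf{Proof:} See Appendix~\ref{appx:rate}. \hfill$\Box$

\medskip
The order $1/\eps$ of the exponent in (i) is optimal. For small $\eps$, part (ii) provides $n\ge e^{\gamma/(2\eps)}$ variables whose pairwise asymmetries all exceed $\eps$. If each is repeated equally often, the proportion of pairs counted in (i) is $1/n$. The theorem also constrains nearly every individual variable.

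\begin{corol}
\label{cor:match}
In any EV distribution, all but at most $e^{\gamma/\eps}$ of the variables can be arranged in disjoint pairs with asymmetry at most $\eps$.
\end{corol}

\noindent\textbf{Proof:} Take a maximal collection of such pairs. If $n\ge2$ variables remain, all their pairwise asymmetries exceed $\eps$, so $\eps<\mu_n\le\gamma/\log n$. \hfill$\Box$

\medskip
\noindent\textbf{Remark 1:} At a single argument $w$, the upper bound has a short proof with an explicit constant. It follows the linear programming method of \citet{DGS77}. Let $G+\ii S$ be a complex correlation matrix with $\delta=\min_{j\ne k}|S_{jk}|>0$, and put $T=\pi/\delta$. For $|\tau|\le1$ the matrix $G+\ii\tau S$ is positive semidefinite, so Schur's theorem gives
\[
\sum_{j,k}e^{TG_{jk}}\cos(\tau TS_{jk})\ge d^2 .
\]
Integrate against the density $(\pi/4)\sin(\pi|\tau|)$ on $[-1,1]$. Its Fourier transform is Logan's function $\cos^2(y/2)/(1-y^2/\pi^2)$ \citep[see][]{GIT19}, which is nonpositive for $|y|\ge\pi$. Only the diagonal terms can remain positive, so $de^T\ge d^2$. With Proposition~\ref{prop:herm},
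\[
\min_{j\ne k}|\Delta_{jk}(w)|\le\pi c_+(w)/\log d .
\]
The pair found here depends on $w$. The difficulty in Theorem~\ref{thm:rate} is to find one pair for all $w$ without losing in the rate.

\medskip
The standard parsimonious models lose their asymmetry at a much faster rate.

\begin{prop}
\label{prop:old}
The distributions in Propositions 1, 2 and 4 of \citet{KB25}, which include their Submodels 1 and 2 and the skew-H\"usler--Reiss model with a single truncation variable, satisfy
\[
\min_{j\ne k}a_{jk}\le\Big(\frac{\log d}{d-1}\Big)^{1/2}
\]
for all parameter values.
\end{prop}

\noindent\textbf{Proof:} See Appendix~\ref{appx:old}. \hfill$\Box$

\medskip
This covers every model fitted in that paper. It does not cover the more general distribution of their Proposition~3.

\subsection{An additive factor model with random phases}

Let $\mathbb U=\{1,\ii,-1,-\ii\}$, and let $\xi$ be a random vector in $\mathbb U^d$ with the same distribution as $\ii\xi$. Let $b$ be a positive function on $\mathbb U$ with average one, and write $b_p=b(\ii^p)$. Define
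\begin{equation}
\label{eq:model}
X_j=V_0+Z_j+\log b(\xi_j),\qquad j\in\II,
\end{equation}
where $V_0$ is unit exponential, $Z$ is as in Section~2.2, and $V_0$, $Z$ and $\xi$ are independent. One can think of $\xi_j$ as the stage that an event has reached at site $j$. Asymmetry arises when one site tends to be a stage ahead of another. The choice $b\equiv1$ gives the H\"usler--Reiss limit.

\begin{prop}
\label{prop:model}
The stable tail dependence function associated with \eqref{eq:model} is
\[
\ell_X(x)=\E\,\ell_{\mathrm{HR}}\{x_1b(\xi_1),\dots,x_db(\xi_d)\}.
\]
Its bivariate margins satisfy
\begin{align}
A_{jk}(w)&=\frac14\sum_{p,n=0}^3\Pr(\xi_j\bar\xi_k=\ii^n)\,\ell_{\lambda_{jk}}\{wb_{p+n},(1-w)b_p\},\label{eq:biv}\\
\Delta_{jk}(w)&=s_{jk}\,D(w;\lambda_{jk},b),\label{eq:factor}
\end{align}
where $s_{jk}=\im\E(\xi_j\bar\xi_k)$ and
\[
D(w;\lambda,b)=\frac14\sum_{p=0}^3\big[\ell_\lambda\{wb_{p+1},(1-w)b_p\}-\ell_\lambda\{(1-w)b_{p+1},wb_p\}\big].
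\]
The associated generalized Pareto distribution has no boundary mass. It has a positive density if the covariance matrix of $Z$ is nonsingular.
\end{prop}

\noindent\textbf{Proof:} See Appendix~\ref{appx:model}. \hfill$\Box$

\medskip
We use two specifications of $\xi$. Both are closed under taking margins.

\medskip
\noindent\textbf{Submodel A:} Let $P$ be a complex correlation matrix. Let $Z^*$ be a centred complex Gaussian vector with $\E(Z_j^*\bar Z_k^*)=P_{jk}$ and $\E(Z_j^*Z_k^*)=0$, and let $\xi_j$ record the quadrant of $Z_j^*$:
\[
\xi_j=(\sgn\re Z_j^*+\ii\sgn\im Z_j^*)/(1+\ii).
\]
Since $\ii Z^*$ has the law of $Z^*$, the vector $\ii\xi$ has the law of $\xi$. Rounding complex Gaussian variables to sectors is a device of \citet{GW04}, who obtained formulae of the following kind.

\begin{prop}
\label{prop:arcsin}
In Submodel A, $s_{jk}=(2/\pi)\arcsin\im P_{jk}$. With $r_{jk}=(2/\pi)\arcsin\re P_{jk}$,
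\[
\Pr(\xi_j\bar\xi_k=\pm1)=\frac{(1\pm r_{jk})^2-s_{jk}^2}{4},\qquad
\Pr(\xi_j\bar\xi_k=\pm\ii)=\frac{(1\pm s_{jk})^2-r_{jk}^2}{4}.
\]
\end{prop}

\noindent\textbf{Proof:} See Appendix~\ref{appx:arcsin}. \hfill$\Box$

\medskip
\noindent\textbf{Submodel B:} Let $\xi=U\eta$, where $U$ is uniform on $\mathbb U$ and $\eta$ is an independent factor taking $q$ values $\eta^{(1)},\dots,\eta^{(q)}\in\mathbb U^d$ with probabilities $\pi_1,\dots,\pi_q$.

\subsection{Attainable asymmetry matrices}

Let $\mathcal S_d(w)$ be the set of matrices $\Delta(w)$ of all $d$-variate EV distributions. Put
\[
\kappa=\frac2\pi\log(1+\sqrt2),\qquad c_-(w)=\kappa\,\frac{w(1-2w)}{1-w+w^2}.
\]

\begin{thm}
\label{thm:range}
For every $d$ and $w\in(0,1/2)$,
\[
c_-(w)\,\BB_d\ \subset\ \mathcal S_d(w)\ \subset\ c_+(w)\,\BB_d .
\]
For each $c\in(0,c_-(w))$ there are $\lambda>0$ and a positive function $b$, depending only on $c$ and $w$, with the following property. Let the $Z_j$ be independent with variance $\lambda^2/2$. Then every matrix in $c\BB_d$ is the asymmetry matrix at $w$
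\begin{enumerate}
\item[(a)] of an instance of Submodel A;
\item[(b)] of an instance of Submodel B with $q\le d(d-1)/2+1$;
\item[(c)] up to any given entrywise error $\delta>0$, of an instance of Submodel B with $q\le\lceil4\delta^{-2}\log d\rceil$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof:} See Appendix~\ref{appx:range}. \hfill$\Box$

\medskip
The coefficient $\Delta_{jk}(1/3)$ compares two joint exceedance probabilities. In one the threshold of variable $j$ is twice as rare as that of variable $k$, and in the other the roles are reversed. Here $c_-(1/3)=\kappa/7>0.08$ and $c_+(1/3)=2\kappa/3$, whose ratio is $3/14>1/5$. Thus, for any EV distribution in any dimension, $\Delta(1/3)/5$ is attained exactly by a model \eqref{eq:model} with positive density.

The next corollary shows that the model reaches the rate of Theorem~\ref{thm:rate}. It also gives the cost of prescribing arbitrary directions of asymmetry.

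\begin{corol}
\label{cor:patterns}
(i) Submodel A, and Submodel B with $q=O(\log^3d)$, contain distributions with positive density for which $\Delta_{jk}(1/3)\ge1/(40\log d)$ for all $j>k$.

(ii) Let $\Sigma$ be skew-symmetric with off-diagonal entries $\pm1$. Both submodels attain $\Delta(1/3)=0.08\,\Sigma/\sqrt{d-1}$. If $\Sigma$ is chosen uniformly at random then, with probability tending to one, no EV distribution has $\Sigma_{jk}\Delta_{jk}(1/3)\ge K/\sqrt d$ for all $j\ne k$.
\end{corol}

\noindent\textbf{Proof:} (i) The function $(e^{-x}-e^{-dx})/(x\log d)$ is a probability density on $(0,\infty)$. Its characteristic function, evaluated at $j-k$, defines a complex correlation matrix $H$. For $n=j-k\in[1,d]$,
\[
(\log d)\im H_{jk}=\arctan n-\arctan\frac nd=\arctan\frac{d-1}{n+d/n}\ge\arctan\frac{d-1}{d+1}>0.32 .
\]
Apply Theorem~\ref{thm:range} to $0.08\im H$, with $\delta=0.0005/\log d$ in part (c).

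(ii) The matrix $(\Sigma^\top\Sigma)^{1/2}+\ii\Sigma$ is positive semidefinite. Its $j$-th diagonal entry is at most $\{(\Sigma^\top\Sigma)_{jj}\}^{1/2}=\sqrt{d-1}$. Raising the diagonal to this value shows that $\Sigma/\sqrt{d-1}\in\BB_d$, so Theorem~\ref{thm:range} applies. Conversely, write $\Delta(1/3)=c_+(1/3)\im H$ with $H$ a complex correlation matrix. If $\Sigma_{jk}\Delta_{jk}(1/3)\ge\eps$ for all $j\ne k$, then
\[
\eps\,d(d-1)\le c_+(1/3)\,|\mathrm{tr}(\Sigma^\top H)|\le d\,\|\Sigma\|_{\mathrm{op}} .
\]
A $d\times d$ matrix with independent centred entries bounded by one has operator norm at most $K\sqrt d$ with probability tending to one \citep[Theorem~4.4.5]{Ver18}. Apply this to each triangular half of $\Sigma$. \hfill$\Box$

\medskip
\noindent\textbf{Remark 2:} The construction in Appendix~\ref{appx:range} acts entrywise on $H$, so it preserves dependence on $j-k$ alone. Consequently, for every $c\in(0,c_-(w))$ and every probability measure $F$ on $[-\pi,\pi]^m$, Submodel A yields a stationary max-stable field on $\mathbb Z^m$ with $\Delta_{jk}(w)=c\int\sin\{(j-k)^\top\omega\}\,F(d\omega)$. Asymmetry can thus be specified through a spectral measure, in the same way as a covariance function.

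\section{Inference}
\label{sec:inf}

For block maxima, \eqref{eq:biv} and Proposition~\ref{prop:arcsin} express each bivariate stable tail dependence function of Submodel A as a sum of sixteen H\"usler--Reiss terms with explicit weights. The pairwise likelihood therefore involves only the univariate normal distribution, and costs $O(d^2)$ operations per observation.

For threshold exceedances, Submodel B has an explicit full density. Let $Z$ be nonsingular and let $h_{\mathrm{HR}}$ be the density of the H\"usler--Reiss exponent measure. By Proposition~\ref{prop:model}, the exponent measure of Submodel B has density
\[
h_X(x)=\frac14\sum_{l=1}^q\sum_{u\in\mathbb U}\frac{\pi_l}{\prod_jb(u\eta^{(l)}_j)}\;
h_{\mathrm{HR}}\bigg(\frac{x_1}{b(u\eta_1^{(l)})},\dots,\frac{x_d}{b(u\eta_d^{(l)})}\bigg).
\]
After one matrix factorisation, evaluating it costs $O(qd^2)$ operations. The normalising constant is $\ell_X(1,\dots,1)$ on the region $\{\max_jx_j>1\}$, and is simply $d$ on $\{\sum_jx_j>1\}$. No boundary terms appear.

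\section{Conclusion}
\label{sec:conc}

High dimension limits the asymmetry of extremes, but only at the rate $\gamma/\log d$. The attainable asymmetry matrices are, up to a fixed factor, the imaginary parts of complex correlation matrices. Adding a four-valued phase to the H\"usler--Reiss factor model covers this range up to a constant, so no other construction can improve on it by a factor that grows with the dimension.

Several questions remain open. We have not identified $\gamma$, and the constants in our bounds are not optimised for moderate $d$. Proposition~\ref{prop:herm} constrains $\chi$ and $\Delta(w)$ jointly, whereas Theorem~\ref{thm:range} describes the range of $\Delta(w)$ alone. We do not know whether some trivariate margin must always be within $O(1/\log d)$ of exchangeability. Finally, the identifiability of the new submodels and their performance on data have not been examined here.

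\appendix
\section{Appendix}
\label{sec:appx}

\subsection{Proof of Proposition~\ref{prop:herm}}
\label{appx:herm}

We use the Hellinger transform \citep{LeC86} together with the Fourier representation of the minimum kernel \citep[see][]{VZ12}. For real $t$, put
\[
H_{jk}(t)=\E\big(W_j^{1/2+\ii t}\,W_k^{1/2-\ii t}\big),
\]
where these powers of zero are zero. Then $H(t)$ is a complex correlation matrix and $H(-t)=\overline{H(t)}$. The Cauchy density $m(t)=2/\{\pi(1+4t^2)\}$ has characteristic function $e^{-|x|/2}$. Hence, for $x,y\ge0$,
\[
\min(x,y)=\int x^{1/2+\ii t}y^{1/2-\ii t}\,m(t)\,dt .
\]
For $w\in(0,1)$ let $z=\log\{w/(1-w)\}$, so that $2\sqrt{w(1-w)}=1/\cosh(z/2)$. Fubini's theorem gives $\chi=\int H(t)m(t)\,dt$ and
\[
1-A_{jk}(w)=\sqrt{w(1-w)}\int e^{\ii tz}H_{jk}(t)\,m(t)\,dt .
\]
Replacing $w$ by $1-w$ changes the sign of $z$. As $\re H$ is even in $t$ and $\im H$ is odd, subtraction yields
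\begin{equation}
\label{eq:mellin}
\Delta(w)=\frac{f(z)}{\cosh(z/2)},\qquad f(z)=\int\sin(tz)\im H(t)\,m(t)\,dt .
\end{equation}
Therefore $\chi+\ii f(z)=\int\{1+\sin(tz)\}H(t)m(t)\,dt$. This is an average of complex correlation matrices, which proves the first claim.

Since $\BB_d$ is compact, convex and symmetric, every bounded measurable real function $\psi$ satisfies
\begin{equation}
\label{eq:convex}
\int\psi(t)\im H(t)\,m(t)\,dt\ \in\ \Big(\int|\psi|\,m\Big)\BB_d .
\end{equation}
Take $\psi(t)=\sin(tz)$, and let $\varrho=e^{-|z|/2}=\sqrt{w/(1-w)}$ for $w<1/2$. The Fourier series of $|\sin x|$ gives
\[
\int|\sin(tz)|\,m(t)\,dt=\frac2\pi-\frac4\pi\sum_{n\ge1}\frac{\varrho^{2n}}{4n^2-1}=\frac2\pi\Big(\frac1\varrho-\varrho\Big)\artanh\varrho .
\]
Multiplying by $2\sqrt{w(1-w)}$ gives $c_+(w)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:rate}}
\label{appx:rate}

We construct a random pair whose law is spread over many pairs and whose expected asymmetry is small. Bounding each Fourier coefficient of $\Delta$ separately would lose logarithmic factors, so we need cancellation between the coefficients. The first lemma provides it.

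Let $h$ be the density of the mean of eight independent uniform variables on $[-1,1]$. It is of class $C^6$ on $\mathbb R$, positive on $(-1,1)$, and proportional to $(1-|\tau|)^7$ for $3/4\le|\tau|\le1$. Its characteristic function is
\[
g(y)=\Big\{\frac{\sin(y/8)}{y/8}\Big\}^8\in[0,1].
\]
For $y\in\mathbb R^N$, write $g_N(y)=\prod_{n=1}^Ng(y_n)$. The following inequality is a band-limited counterpart of the estimates of \citet{Ban93} for Gaussian weights on lattices. The last step of its proof is Wiener's argument for positive definite functions \citep[see][]{Sha75}.

\begin{lem}
\label{lem:six}
Let $\nu$ be a finite, finitely supported positive measure on $\mathbb R^N$. Suppose that $\varphi(\tau)=\int e^{\ii\tau^\top y}\nu(dy)$ is real and nonnegative on $[-1,1]^N$. Then, for all $c\in\mathbb R^N$,
\[
\int(c^\top y)^6g_N(y)\,\nu(dy)\le K\|c\|_2^6\int g_N(y)\,\nu(dy).
\]
In particular, the constant does not depend on $N$.
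\end{lem}

\noindent\textbf{Proof:} Assume $\|c\|_2=1$. Let $Q(\tau)=\prod_nh(\tau_n)$, and let $\partial$ denote differentiation in the direction $c$. Six integrations by parts give $(c^\top y)^6g_N(y)=-\int e^{\ii\tau^\top y}\partial^6Q(\tau)\,d\tau$. Hence
\begin{equation}
\label{eq:parts}
\int(c^\top y)^6g_N(y)\,\nu(dy)=-\int_{(-1,1)^N}\varphi(\tau)\,\partial^6Q(\tau)\,d\tau .
\end{equation}

We bound $-\partial^6Q$ from above. On the open cube, put
\[
v=\log h,\qquad U_r=\sum_nc_n^r\,v^{(r)}(\tau_n),\qquad V=\max_{2\le r\le6}|U_r|^{1/r}.
\]
By the chain rule, $\partial^6Q/Q$ equals $U_1^6$ plus a fixed linear combination of monomials $\prod_rU_r^{e_r}$ with $\sum_rre_r=6$ and $e_1\le4$. Each monomial is at most $|U_1|^{e_1}V^{6-e_1}$ in absolute value. A polynomial $x^6-K(1+x+\dots+x^4)$ is bounded below, so
\[
-\partial^6Q\le KQV^6 .
\]
For $2\le r\le6$ we have $|c_n|^r\le c_n^2$, and Jensen's inequality gives
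\[
|U_r|^{6/r}\le\sum_nc_n^2\,|v^{(r)}(\tau_n)|^{6/r}.
\]
The stated properties of $h$ imply $|v^{(r)}(\sigma)|\le K(1-|\sigma|)^{-r}$, and therefore $h(\sigma)|v^{(r)}(\sigma)|^{6/r}\le K(1-|\sigma|)$. Together these bounds give
\begin{equation}
\label{eq:point}
-\partial^6Q(\tau)\le K\sum_nc_n^2\,(1-|\tau_n|)\prod_{l\ne n}h(\tau_l).
\end{equation}

Let $\nu_n(dy)=\prod_{l\ne n}g(y_l)\,\nu(dy)$ and $\varphi_n(\sigma)=\int e^{\ii\sigma y_n}\nu_n(dy)$. This function is obtained from $\varphi$ by setting $\tau_n=\sigma$ and integrating against $\prod_{l\ne n}h(\tau_l)$, so it is nonnegative on $[-1,1]$. Since $\varphi\ge0$ on the cube, \eqref{eq:parts} and \eqref{eq:point} yield
\begin{equation}
\label{eq:fejer}
\int(c^\top y)^6g_N\,d\nu\le K\sum_nc_n^2\int_{-1}^1(1-|\sigma|)\varphi_n(\sigma)\,d\sigma
=K\sum_nc_n^2\int\Big\{\frac{\sin(y_n/2)}{y_n/2}\Big\}^2\nu_n(dy).
\end{equation}
For every real $x$, the nonnegativity of $\varphi_n$ gives
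\[
\int g(y_n-x)\,\nu_n(dy)=\int e^{-\ii\sigma x}h(\sigma)\varphi_n(\sigma)\,d\sigma\le\int h\,\varphi_n=\int g_N\,d\nu .
\]
Finally, $g\ge1/2$ on $[-1/2,1/2]$, so
\[
\Big\{\frac{\sin(y/2)}{y/2}\Big\}^2\le K\sum_{x\in\mathbb Z}\frac{g(y-x)}{1+x^2},\qquad y\in\mathbb R.
\]
Each integral on the right of \eqref{eq:fejer} is thus at most $K\int g_N\,d\nu$. \hfill$\Box$

\medskip
Below, $\|\cdot\|_6$ denotes the $L^6$ norm of a random variable.

\begin{lem}
\label{lem:pair}
Let $S^{(1)},S^{(2)},\dots\in\BB_d$, and let $t_n>0$ satisfy $\sum_nt_n\le T$. There is a random pair $J\in\II^2$ such that $\Pr\{J=(j,k)\}\le e^T/d^2$ for all $j,k$, and
\[
\Big\|\sum_nc_nS^{(n)}_J\Big\|_6\le K\Big(\sum_n\frac{c_n^2}{t_n^2}\Big)^{1/2}
\]
for every finitely supported real sequence $c$.
\end{lem}

\noindent\textbf{Proof:} First consider only $S^{(1)},\dots,S^{(N)}$. Choose real matrices $G^{(n)}$ such that $G^{(n)}+\ii S^{(n)}$ are complex correlation matrices. Put
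\[
G=\sum_{n\le N}t_nG^{(n)},\qquad y_{jk}=\big(t_nS^{(n)}_{jk}\big)_{n\le N},\qquad\nu=\sum_{j,k}e^{G_{jk}}\delta_{y_{jk}} .
\]
The Fourier transform of $\nu$ is
\[
\varphi(\tau)=\sum_{j,k}e^{M_{jk}(\tau)},\qquad M(\tau)=\sum_{n\le N}t_n\big(G^{(n)}+\ii\tau_nS^{(n)}\big).
\]
If $|\tau_n|\le1$, then $G^{(n)}+\ii\tau_nS^{(n)}$ is a convex combination of a complex correlation matrix and its conjugate. So $M(\tau)$ is positive semidefinite on the cube. By Schur's theorem, the entries of each of its entrywise powers have a nonnegative sum. The zeroth power contributes $d^2$, and hence $\varphi\ge d^2$ on $[-1,1]^N$. In particular $\int g_N\,d\nu=\int Q\varphi\ge d^2$.

Define
\[
\Pr\{J=(j,k)\}=e^{G_{jk}}g_N(y_{jk})\Big/\int g_N\,d\nu .
\]
This is at most $e^T/d^2$, because $G_{jk}\le T$ and $g_N\le1$. The moment bound is Lemma~\ref{lem:six} applied to the vector $(c_n/t_n)$. For the infinite sequence, let $N\to\infty$ along a subsequence on which the laws of $J$ converge. They live on the finite set $\II^2$, so both bounds pass to the limit. \hfill$\Box$

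\medskip
\noindent\textbf{Proof of part (i).} We expand the matrix function $f$ of \eqref{eq:mellin} around each integer $p$. Put
\[
F_p(x)=(1-|x|/\pi)\,f(p+x),\qquad|x|\le\pi .
\]
This extends to a continuous $2\pi$-periodic function. Its $n$-th cosine coefficient has the form \eqref{eq:convex} with
\[
\psi(t)=\frac1\pi\int_{-\pi}^\pi(1-|x|/\pi)\sin\{t(p+x)\}\cos(nx)\,dx ,
\]
and the sine coefficient has the same form with $\sin(nx)$. The Fourier transform of the triangular window is bounded by $K/(1+t^2)$. In both cases, therefore,
\[
|\psi(t)|\le\frac{K}{1+(t-n)^2}+\frac K{1+(t+n)^2},
\]
uniformly in $p$. A convolution of Cauchy densities is a Cauchy density, so $\int|\psi|\,m\le K_0(1+n)^{-2}$ for a universal $K_0$. By \eqref{eq:convex}, there are matrices $S^{(p,n,1)},S^{(p,n,2)}\in\BB_d$ such that
\begin{equation}
\label{eq:series}
F_p(x)=K_0\sum_{n\ge0}\frac{S^{(p,n,1)}\cos(nx)+S^{(p,n,2)}\sin(nx)}{(1+n)^2}.
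\end{equation}
The series converges uniformly, since entries of matrices in $\BB_d$ are bounded by one.

Fix $T>0$. Apply Lemma~\ref{lem:pair} to this countable family of matrices, with weights
\[
t_{p,n,1}=t_{p,n,2}=\frac{T}{K_1(1+|p|)^2(1+n)^{7/6}},
\]
where the universal constant $K_1$ makes the weights sum to $T$. For $r\ge0$, let $Y_{p,r}(x)$ be the $J$-th entry of the part of \eqref{eq:series} with $2^r\le1+n<2^{r+1}$. For every $x$, the lemma gives
\[
\|Y_{p,r}(x)\|_6\le\frac{K(1+|p|)^2}{T}\Big\{\sum_{2^r\le1+n<2^{r+1}}(1+n)^{-5/3}\Big\}^{1/2}\le\frac{K(1+|p|)^2}{T}\,2^{-r/3}.
\]

The function $Y_{p,r}$ is a trigonometric polynomial of degree less than $2^{r+1}$. Bernstein's inequality gives $\max|Y_{p,r}'|\le2^{r+1}\max|Y_{p,r}|$. So $|Y_{p,r}|$ is at least half its maximum on an arc of length $2^{-r-1}$, and
\[
\max_x|Y_{p,r}(x)|^6\le K2^r\int_{-\pi}^\pi|Y_{p,r}(x)|^6\,dx .
\]
Taking expectations and sixth roots, we obtain
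\[
\E\max_x|Y_{p,r}(x)|\le\frac{K(1+|p|)^2}{T}\,2^{-r/6}.
\]

Every real $z$ can be written as $p+x$ with $p\in\mathbb Z$ and $|x|\le1/2$. Then $1-|x|/\pi\ge1/2$ and $1/\cosh(z/2)\le Ke^{-|p|/2}$. By \eqref{eq:mellin},
\[
\E\,a_J\le K\sum_{p\in\mathbb Z}\sum_{r\ge0}e^{-|p|/2}\,\E\max_x|Y_{p,r}(x)|\le\frac{K_2}{T}
\]
for a universal $K_2$. Choose $T=2K_2/\eps$. Markov's inequality gives $\Pr(a_J\le\eps)\ge1/2$. No pair has probability above $e^T/d^2$, so at least $d^2e^{-T}/2$ pairs have $a_{jk}\le\eps$. If $\eps<1/2$, the factor $1/2\ge e^{-1/\eps}$ can be absorbed into the exponent. If $\eps\ge1/2$, all pairs qualify.

\medskip
\noindent\textbf{Proof of part (ii).} Suppose $a_{jk}>\eps$ for all $j\ne k$. Then only the $d$ diagonal pairs are counted in (i), so $\eps\le K/\log d$. Hence
\[
\gamma:=\sup_{d\ge2}\mu_d\log d<\infty .
\]
If $W_1=1$ and $W_2$ is uniform on $\{0,2\}$, then $\Delta_{12}(1/3)=1/6$. Thus $\mu_2>0$ and $\gamma>0$.

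To show that this supremum is a limit, let $\ell_1$ and $\ell_2$ have dimensions $d_1$ and $d_2$ and smallest asymmetries $\eps_1,\eps_2>0$. Put $\theta=\eps_2/(\eps_1+\eps_2)$. For a $d_1\times d_2$ array $x$, define
\[
\ell(x)=\theta\,\ell_1\Big(\max_kx_{1k},\dots,\max_kx_{d_1k}\Big)+(1-\theta)\sum_{j=1}^{d_1}\ell_2(x_{j1},\dots,x_{jd_2}).
\]
This is a convex combination of two stable tail dependence functions, so it is one itself. For two variables in different rows, the second term is symmetric and the asymmetry is at least $\theta\eps_1$. For two variables in the same row, the first term is symmetric and the asymmetry is at least $(1-\theta)\eps_2$. Both bounds equal $(1/\eps_1+1/\eps_2)^{-1}$.

Iterating gives $\mu_{n^r}\ge\mu_n/r$ for all $n\ge2$ and $r\ge1$. Since $\mu_d$ is nonincreasing in $d$, it follows that $\mu_d\ge\mu_n/\lceil\log d/\log n\rceil$. Therefore $\liminf_{d\to\infty}\mu_d\log d\ge\mu_n\log n$ for every $n$, and the limit equals $\gamma$. \hfill$\Box$

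\subsection{Proof of Proposition~\ref{prop:old}}
\label{appx:old}

In this proof, $Z_j^*$, $c_j$, $\alpha_j$ and $\rho_{j,0}$ are as in \citet{KB25}. Each of the distributions has a spectral vector $W_j=W_j^0L_j$, where $\E L_j=1$ and $W^0$ is a H\"usler--Reiss spectral vector independent of $L$. In their Proposition~1, $W^0\equiv1$.

In their Propositions 1 and 2, $L_j=\mathbf 1(Z_j^*>c_j)/\zeta_j$ with $\zeta_j=\Phi(-c_j)$. Then
\[
1-A_{jk}(w)=\Pr(Z_j^*>c_j,Z_k^*>c_k)\;\E\min\{wW_j^0/\zeta_j,(1-w)W_k^0/\zeta_k\}.
\]
Every $a_{jk}$ is therefore largest when all the $Z_j^*$ coincide, and we may assume that they do. In their Proposition~4, $W_j$ is proportional to $e^{\alpha_jZ_j}\mathbf 1(Z_0^*>c_0)$. Regressing $Z_j$ on $Z_0^*$ gives the stated form, with $L_j$ proportional to $e^{\beta_jZ_0^*}\mathbf 1(Z_0^*>c_0)$ and $\beta_j=\alpha_j\rho_{j,0}$.

Let $M_{jk}=\E\min(L_j,L_k)$. Jensen's inequality, conditionally on $L$, gives $0\le1-A_{jk}(w)\le M_{jk}$. Hence $a_{jk}\le M_{jk}$. Next, replace both $L_j$ and $L_k$ by their minimum in $\E\min\{wW_j,(1-w)W_k\}$. This lowers the expectation by at most $1-M_{jk}$ and makes it invariant under $w\mapsto1-w$. Hence $a_{jk}\le1-M_{jk}$.

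Let $B_{jk}=\E\sqrt{L_jL_k}$ and $\eps=\min_{j\ne k}a_{jk}$. We have $B_{jk}\ge M_{jk}$, and the Cauchy--Schwarz inequality gives $B_{jk}^2\le M_{jk}(2-M_{jk})$. Thus
\[
\eps^2\le B_{jk}^2\le1-\eps^2,\qquad j\ne k .
\]

Order the variables by increasing $c_j$ in the first case and by increasing $\beta_j$ in the second. We claim that $B_{1,k+1}\le B_{1k}B_{k,k+1}$. In the first case equality holds, since $B_{jk}=(\zeta_k/\zeta_j)^{1/2}$ for $j\le k$. In the second case, $(L_1/L_k)^{1/2}$ is nonincreasing in $Z_0^*$ on $\{Z_0^*>c_0\}$ and $(L_{k+1}/L_k)^{1/2}$ is nondecreasing. They have nonpositive covariance under the probability measure with density $L_k$, which is the claim.

It follows that $\eps^2\le B_{1d}^2\le(1-\eps^2)^{d-1}\le e^{-(d-1)\eps^2}$. If $\eps^2>\log d/(d-1)$, the right side would be less than $1/d\le\log d/(d-1)$, a contradiction. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:model}}
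\label{appx:model}

Each $\xi_j$ is uniform on $\mathbb U$, so $W_j=e^{Z_j}b(\xi_j)$ has mean one. Since $e^{V_0}$ is unit Pareto,
\[
n\Pr\{X_j>\log(n/x_j)\text{ for some }j\}=\E\min\big(n,\max_jx_jW_j\big)\longrightarrow\E\max_jx_jW_j .
\]
In particular, the $j$-th marginal exceedance probability is $x_j/n+o(1/n)$. Replacing the thresholds by exact quantiles therefore leaves the limit unchanged, and $W$ is a spectral vector for $X$.

Conditioning on $\xi$ gives the formula for $\ell_X$. It also shows that the exponent measure is a finite mixture of H\"usler--Reiss exponent measures with coordinates rescaled by positive numbers. This proves the claims about boundary mass and density.

By invariance, $\xi_k$ is uniform on $\mathbb U$ given $\xi_j\bar\xi_k$, which yields \eqref{eq:biv}. Put $A^{(n)}(w)=\frac14\sum_p\ell_{\lambda_{jk}}\{wb_{p+n},(1-w)b_p\}$. The symmetry of $\ell_\lambda$ gives $A^{(n)}(1-w)=A^{(-n)}(w)$, with indices modulo four. The terms $n=0$ and $n=2$ thus cancel in $\Delta_{jk}$, leaving
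\[
\Delta_{jk}(w)=\{\Pr(\xi_j\bar\xi_k=\ii)-\Pr(\xi_j\bar\xi_k=-\ii)\}\,\{A^{(1)}(w)-A^{(1)}(1-w)\}.
\]
This is \eqref{eq:factor}. The computation remains valid for the spectral vector $W$ when $b$ is only nonnegative. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:arcsin}}
\label{appx:arcsin}

Write $\sqrt2\,Z_j^*=N_j+\ii N_j'$ and $P_{jk}=x+\ii y$. The variables $N_j,N_k,N_j',N_k'$ are standard normal, with
\[
\E N_jN_k=\E N_j'N_k'=x,\qquad\E N_j'N_k=-\E N_jN_k'=y,\qquad\E N_jN_j'=\E N_kN_k'=0 .
\]
Put $r=(2/\pi)\arcsin x$ and $s=(2/\pi)\arcsin y$. The arcsine formula for the signs of a Gaussian pair gives $\E(\xi_j\bar\xi_k)=r+\ii s$.

Next let $\Psi(x,y)=\E\{(\xi_j\bar\xi_k)^2\}=\E\sgn(N_jN_kN_j'N_k')$, and suppose $x^2+y^2<1$. The derivative of a Gaussian density with respect to an off-diagonal covariance equals its mixed derivative in the two corresponding coordinates \citep{Pla54}. The derivative of $\Psi$ with respect to $\E N_jN_k$ is therefore
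\[
\frac{2}{\pi\sqrt{1-x^2}}\;\E\{\sgn(N_j'N_k')\mid N_j=N_k=0\}.
\]
The conditional covariance matrix of $(N_j',N_k')$ is $1-y^2/(1-x^2)$ times the unconditional one. The conditional correlation is thus $x$, and the derivative equals $r\,dr/dx$. The covariance $\E N_j'N_k'$ contributes the same amount, so $\Psi-r^2$ does not depend on $x$.

At $x=0$, the pairs $(N_j,N_k')$ and $(N_j',N_k)$ are independent, and $\Psi=-s^2$. Hence $\Psi=r^2-s^2$, and this extends to $x^2+y^2=1$ by continuity. Fourier inversion on $\mathbb U$ now gives
\[
\Pr(\xi_j\bar\xi_k=\ii^n)=\tfrac14\big[1+2\re\{\ii^{-n}(r+\ii s)\}+(-1)^n(r^2-s^2)\big],
\]
which is the stated formula. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:range}}
\label{appx:range}

The second inclusion is Proposition~\ref{prop:herm}. For the rest, we first show that Submodel A attains $(s_{jk})=\kappa S$ for every $S\in\BB_d$. This is a Hermitian version of the argument of \citet{Kri77} for Grothendieck's inequality.

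Let $H=G+\ii S$ be a complex correlation matrix, and put $\beta=\log(1+\sqrt2)$. Define
\[
P_{jk}=2\sinh(\beta H_{jk}/2)\cosh(\beta\bar H_{jk}/2)=\sinh(\beta G_{jk})+\ii\sin(\beta S_{jk}).
\]
By Schur's theorem, the first expression shows that $P$ is positive semidefinite. Its diagonal entries are $\sinh\beta=1$. Since $|\beta S_{jk}|<\pi/2$, Proposition~\ref{prop:arcsin} gives $s_{jk}=2\beta S_{jk}/\pi=\kappa S_{jk}$.

We next choose $b$. Let $\theta=(1-w)/w>1$ and
\[
(b_0^\circ,b_1^\circ,b_2^\circ,b_3^\circ)=\frac{4\,(0,1,\theta,\theta^2)}{1+\theta+\theta^2}.
\]
Since $\ell_0$ is the maximum,
\[
D(w;0,b^\circ)=\frac{w\{(1-\theta)+(\theta-\theta^2)+(\theta^2-\theta^3)+(\theta^3-\theta^2)\}}{1+\theta+\theta^2}=-\frac{w(1-2w)}{1-w+w^2}.
\]
By \eqref{eq:factor}, the spectral vector $W_j=b^\circ(\xi_j)$ has $\Delta(w)=-c_-(w)S$. As $\BB_d$ is symmetric, this proves the first inclusion.

Now let $0<c<c_-(w)$. By continuity, there are $\lambda>0$ and a positive $b$ with average one such that $D=D(w;\lambda,b)$ satisfies $\kappa|D|\ge c$. Independent $Z_j$ with variance $\lambda^2/2$ give $\lambda_{jk}=\lambda$ for all $j\ne k$. If $M\in c\BB_d$, then $S=M/(\kappa D)$ lies in $\BB_d$, and the construction above gives $\Delta(w)=M$. This proves (a).

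For this $\xi$, the matrix $(s_{jk})$ is the mean of the random matrix with entries $\im(\xi_j\bar\xi_k)$. That random matrix takes finitely many values in a space of dimension $d(d-1)/2$. By Carath\'eodory's theorem, its mean is a convex combination of at most $d(d-1)/2+1$ of these values. Take the corresponding vectors and weights as the law of $\eta$. Multiplication by $U$ does not alter $\eta_j\bar\eta_k$, so (b) follows from \eqref{eq:factor}.

For (c), draw $q=\lceil4\delta^{-2}\log d\rceil$ independent copies of $\xi$. By Hoeffding's inequality, the probability that some empirical mean of $\im(\xi_j\bar\xi_k)$ differs from $s_{jk}$ by more than $\delta$ is at most $d(d-1)e^{-q\delta^2/2}<1$. Fix a sample for which no such difference occurs, and let $\eta$ have its empirical distribution. Since $|D|\le1$, the asymmetry matrix is within $\delta$ of $M$ in every entry. \hfill$\Box$

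\begin{thebibliography}{99}
\small

\bibitem[Banaszczyk(1993)]{Ban93} Banaszczyk, W. (1993). New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 625--635.

\bibitem[Beranger et al.(2019)]{BPXS19} Beranger, B., Padoan, S. A., Xu, Y., Sisson, S. A. (2019). Extremal properties of the multivariate extended skew-normal distribution, Part B. \emph{Statist. Probab. Lett.} 147, 105--114.

\bibitem[Chernikov and Towsner(2024)]{CT24} Chernikov, A., Towsner, H. (2024). Intersecting sets in probability spaces and Shelah's classification. arXiv:2406.18772.

\bibitem[Das and Liu(2026)]{DL26} Das, B., Liu, X. (2026). Measuring extreme tail association. arXiv:2603.13614.

\bibitem[Delsarte et al.(1977)]{DGS77} Delsarte, P., Goethals, J. M., Seidel, J. J. (1977). Spherical codes and designs. \emph{Geom. Dedicata} 6, 363--388.

\bibitem[Durante and Mesiar(2010)]{DM10} Durante, F., Mesiar, R. (2010). $L^\infty$-measure of non-exchangeability for bivariate extreme value and Archimax copulas. \emph{J. Math. Anal. Appl.} 369, 610--615.

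\bibitem[Embrechts et al.(2016)]{EHW16} Embrechts, P., Hofert, M., Wang, R. (2016). Bernoulli and tail-dependence compatibility. \emph{Ann. Appl. Probab.} 26, 1636--1658.

\bibitem[Goemans and Williamson(2004)]{GW04} Goemans, M. X., Williamson, D. P. (2004). Approximation algorithms for MAX-3-CUT and other problems via complex semidefinite programming. \emph{J. Comput. System Sci.} 68, 442--470.

\bibitem[Gorbachev et al.(2019)]{GIT19} Gorbachev, D. V., Ivanov, V. I., Tikhonov, S. Yu. (2019). Uncertainty principles for eventually constant sign bandlimited functions. arXiv:1904.11328.

\bibitem[Green and Konyagin(2009)]{GK09} Green, B., Konyagin, S. (2009). On the Littlewood problem modulo a prime. \emph{Canad. J. Math.} 61, 141--164.

\bibitem[Harder and Stadtm\"uller(2014)]{HS14} Harder, M., Stadtm\"uller, U. (2014). Maximal non-exchangeability in dimension $d$. \emph{J. Multivariate Anal.} 124, 31--41.

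\bibitem[H\"usler and Reiss(1989)]{HR89} H\"usler, J., Reiss, R.-D. (1989). Maxima of normal random vectors: between independence and complete dependence. \emph{Statist. Probab. Lett.} 7, 283--286.

\bibitem[Jan{\ss}en et al.(2023)]{JNS23} Jan{\ss}en, A., Neblung, S., Stoev, S. (2023). Tail-dependence, exceedance sets, and metric embeddings. \emph{Extremes} 26, 747--785.

\bibitem[Klement and Mesiar(2006)]{KM06} Klement, E. P., Mesiar, R. (2006). How non-symmetric can a copula be? \emph{Comment. Math. Univ. Carolin.} 47, 141--148.

\bibitem[Krivine(1977)]{Kri77} Krivine, J.-L. (1977). Sur la constante de Grothendieck. \emph{C. R. Acad. Sci. Paris} 284, A445--A446.

\bibitem[Krupskii(2026)]{Kru26} Krupskii, P. (2026). A class of skew-multivariate distributions for spatial data. arXiv:2601.19049.

\bibitem[Krupskii and B\'eranger(2025)]{KB25} Krupskii, P., B\'eranger, B. (2025). Parsimonious factor models for asymmetric dependence in multivariate extremes. arXiv:2512.03543.

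\bibitem[Krupskii et al.(2018)]{KHG18} Krupskii, P., Huser, R., Genton, M. G. (2018). Factor copula models for replicated spatial data. \emph{J. Amer. Statist. Assoc.} 113, 467--479.

\bibitem[Kwapie\'n and Pe{\l}czy\'nski(1970)]{KP70} Kwapie\'n, S., Pe{\l}czy\'nski, A. (1970). The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34, 43--68.

\bibitem[Le Cam(1986)]{LeC86} Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.

\bibitem[Li and Castro-Camilo(2026)]{LC26} Li, M., Castro-Camilo, D. (2026). Causal discovery in multivariate extremes via tail asymmetry. arXiv:2604.21620.

\bibitem[Linial et al.(2007)]{LMSS07} Linial, N., Mendelson, S., Schechtman, G., Shraibman, A. (2007). Complexity measures of sign matrices. \emph{Combinatorica} 27, 439--463.

\bibitem[Nelsen(2007)]{Nel07} Nelsen, R. B. (2007). Extremes of nonexchangeability. \emph{Statist. Papers} 48, 329--336.

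\bibitem[Padoan(2011)]{Pad11} Padoan, S. A. (2011). Multivariate extreme models based on underlying skew-$t$ and skew-normal distributions. \emph{J. Multivariate Anal.} 102, 977--991.

\bibitem[Plackett(1954)]{Pla54} Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} 41, 351--360.

\bibitem[Ryll-Nardzewski(1957)]{RN57} Ryll-Nardzewski, C. (1957). On stationary sequences of random variables and the de Finetti's equivalence. \emph{Colloq. Math.} 4, 149--156.

\bibitem[Schlather and Tawn(2003)]{ST03} Schlather, M., Tawn, J. A. (2003). A dependence measure for multivariate and spatial extreme values: properties and inference. \emph{Biometrika} 90, 139--156.

\bibitem[Segers(2012)]{Seg12} Segers, J. (2012). Max-stable models for multivariate extremes. \emph{REVSTAT} 10, 61--82.

\bibitem[Shapiro(1975)]{Sha75} Shapiro, H. S. (1975). Majorant problems for Fourier coefficients. \emph{Quart. J. Math.} 26, 9--18.

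\bibitem[Vedaldi and Zisserman(2012)]{VZ12} Vedaldi, A., Zisserman, A. (2012). Efficient additive kernels via explicit feature maps. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 34, 480--492.

\bibitem[Vershynin(2018)]{Ver18} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\end{thebibliography}
\end{document}
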